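\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\IK}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nrd}{Nrd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{conv}[theo]{Convention}
\newtheorem{crit}[theo]{Criterion}
\newtheorem{claim}[theo]{Claim}

\begin{document}

\title[Optimal bounds for rational curves on K3 surfaces]{Optimal bounds for low degree rational curves on quasi-polarized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
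\subjclass[2020]{Primary 14J28; Secondary 14J27, 14C20}
\keywords{K3 surface, rational curve, quasi-polarization, Du Val singularity, genus one fibration}

\begin{abstract}
Rams and Sch\"utt showed that a K3 surface of high degree with Du Val singularities of total Milnor number $r_0$ contains at most $24-r_0$ rational curves of degree at most $d$. We determine the optimal bound for every $d$, every $r_0$ and every characteristic $p\neq2,3$. For $d\geq3$ it equals $24-r_0$ exactly when $r_0\leq18$; for lines and conics it drops much earlier. We also find the optimal degree threshold in their structure theorem, and we extend their complex existence theorem to all characteristics $p>3$ and, if $p\nmid d$, to all degrees.
\end{abstract}

\maketitle

\section{Introduction}

How many lines, conics or other rational curves of small degree does a projective surface lose when it acquires singularities? We answer this question for K3 surfaces of high degree.

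By a quasi-polarized K3 surface of degree $2h$ we mean a pair $(X,H)$, where $X$ is a smooth K3 surface, $H^2=2h$, and $|H|$ is base-point free and maps $X$ birationally onto its image. Put
\[
r_d=\#\{\text{rational curves }C\subset X\text{ with }C.H=d\},\qquad S_d=r_1+\dots+r_d .
\]
Thus $r_0$ is the number of curves contracted to the Du Val singularities of the image.

Suppose first that $H$ is very ample. Over $\CC$, Miyaoka \cite{Miy} proved that $r_d\leq24$ for $h>50d^2$. Rams and Sch\"utt \cite{RS24} obtained $S_d\leq24$ for $h>42d^2$ in characteristic $p\neq2,3$. This value is attained in all large degrees if $d\geq2$ \cite{RS24,RSc}. For lines over $\CC$, the maximum eventually varies periodically with $h$ among $21$, $22$ and $24$ \cite[Thm.~1.5]{Deg}; see \cite{DR} for smooth rational curves of higher degree.

Singular models were studied in \cite{RSq}. By Theorem~1.1 of that paper, for $h\gg0$ one has
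\begin{equation}\label{eq:RS}
S_d\leq24-r_0,
\end{equation}
and the curves are components of fibres of a genus one fibration if $S_d>21-r_0$. The bound \eqref{eq:RS} is shown there to be attained for $d\geq3$ and $r_0\leq17$, for all $h\geq d^2-1$ over $\CC$ and under further conditions on $p,d,h$ in positive characteristic. Some examples with $r_0=18$ in special characteristics appear in \cite[\S7]{RSq}.

We replace \eqref{eq:RS} by a bound which is sharp for all $d$, $r_0$ and $p\neq2,3$. To state it, let
\[
m_p=\begin{cases}
21&\text{if }5\leq p\leq19,\\
20&\text{if $p>19$ and some prime $\leq19$ is a non-square mod }p,\\
19&\text{otherwise, in particular if }p=0,
\end{cases}
\]
and read off a triple $(b_{24},b_{23},b_{22})$ from the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&d=1&d=2&d\geq3\\ \hline
p=0\text{ or }p>19&(6,10,14)&(12,14,16)&(18,18,18)\\
p=17,19&(6,10,14)&(12,14,16)&(18,18,19)\\
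p=13&(6,10,14)&(12,14,17)&(18,18,19)\\
p=11&(6,10,16)&(12,14,18)&(18,20,20)\\
p=5,7&(6,16,18)&(12,18,19)&(18,20,20)
\end{array}
\end{equation}
Define $N_p(d,r)$ to be the largest $n\in\{22,23,24\}$ with $r\leq b_n$. If there is none, put $N_p(d,r)=21$ for $r\leq18$ and $N_p(d,r)=m_p$ for $r\geq19$. There is one exception to this rule: we put $N_p(1,r)=23$ for $r\in\{1,2,4,5\}$.

\begin{theo}\label{thm}
Let $d\in\NN$ and let $k$ be an algebraically closed field of characteristic $p\neq2,3$. Consider quasi-polarized K3 surfaces of degree $2h$ over $k$.
\begin{enumerate}
\item[(i)] If $h>620d^2$, then the rational curves of degree at most $d$ either form an ADE configuration or are fibre components of one genus one fibration. In particular, they are fibre components if $S_d>21-r_0$. For $h=620d^2$, the first statement fails for every $p$, and the second fails for $p=7$.
\item[(ii)] If $h>620d^2$, then
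\[
S_d\leq N_p(d,r_0)-r_0 .
\]
\item[(iii)] For every $r_0\in\{0,\dots,m_p\}$, the bound in (ii) is attained for infinitely many $h$. If $d\geq2$, $r_0\leq18$ and $(p,d,r_0)\neq(13,2,17)$, it is attained for every $h>620d^2$.
\item[(iv)] Let $d\geq3$ and $0\leq r\leq17$. Assume that $h\geq2$ if $p\nmid d$, and that $h\geq d^2-1$ if $p\mid d$. Then there is a surface of degree $2h$ with
\[
r_0=r\quad\text{and}\quad r_d\geq24-r .
\]
\item[(v)] The conclusion of (iv) holds for $r=18$ and all $h>d^2$ if $d\geq3$ is odd and squarefree with $p\nmid d$. On the other hand, there are infinitely many $d$ for which it fails for $r=18$ and infinitely many $h$.
\end{enumerate}
\end{theo}

Over $\CC$, for instance, the optimal bounds for $S_d$ are as follows.
\[
{\small\setlength{\arraycolsep}{2.4pt}
\begin{array}{c|*{20}{c}}
r_0&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\ \hline
d=1&24&22&21&21&19&18&18&16&15&14&13&11&10&9&8&6&5&4&3&0\\
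d=2&24&23&22&21&20&19&18&17&16&15&14&13&12&10&9&7&6&4&3&0\\
d\geq3&24&23&22&21&20&19&18&17&16&15&14&13&12&11&10&9&8&7&6&0
\end{array}}
\]

Rams and Sch\"utt ask in \cite[\S1]{RSq} whether \eqref{eq:RS} and the statement on fibre components hold for all $p\neq2,3$ once $h>42d^2$. For the statement on fibre components, (i) gives a negative answer and the best constant. We do not claim that this constant is also optimal in (ii); compare \cite[Rem.~4.4]{RSq}. Nor do we determine the maximum for each individual $h$ in the cases excluded from the second sentence of (iii). For $d=1$ it does depend on $h$, by Degtyarev's result quoted above.

The paper is organized as follows. Section~\ref{s:setup} collects the tools. Parts (i) and (ii) are proved in Sections~\ref{s:i} and~\ref{s:ii}. In Section~\ref{s:def} we explain how to twist and deform elliptic K3 surfaces, and Section~\ref{s:iv} deduces (iv) and (v). The examples for (iii) occupy Section~\ref{s:iii}.

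\begin{conv}
Curves are irreducible and root lattices are negative definite. The condition $p\nmid n$ is void if $p=0$. By spreading out and specializing, it suffices to construct each example over some algebraically closed field of characteristic $p$.
\end{conv}

\section{Set-up}\label{s:setup}

We use the results of Saint-Donat \cite{SD} in the following form.

\begin{crit}\label{crit}
A nef class $H$ with $H^2\geq4$ is a quasi-polarization if and only if $H$ is not twice a class of square $2$ and no isotropic class has degree $1$ or $2$.
\end{crit}

\subsection{Genus one fibrations}\label{ss:fib}
For the following facts see \cite[Ch.~2, 8, 11]{Huy}. Let $F\in\NS(X)$ be primitive and isotropic. Up to sign and reflections in roots, $F$ is the fibre class of a genus one fibration. Its general fibre is smooth, and its Jacobian has the same fibre types. The root sublattice $R$ of $W=F^\perp/\ZZ F$ is spanned by the fibre components, and $W/R$ embeds into the Mordell--Weil group of the Jacobian.

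The reflections in fibre components act transitively on the chambers cut out by the roots of $F^\perp$ in the half-space $\{x:x.F>0\}$. So when $\NS(X)$ is identified with an abstract lattice, we may prescribe the chamber given by the fibre components.

If there are $\alpha$ additive and $\beta$ multiplicative fibres and $\mu=\rank R$, then the Euler number gives
\begin{equation}\label{eq:euler}
\mu+2\alpha+\beta=24 .
\end{equation}
Hence the singular fibres have $24-\alpha$ components in total. Also $\mu\leq\rho(X)-2\leq20$.

Let $H^2=2h$ and $H.F=e>0$, and let $C$ be a class with $m=C.F>0$. The projection of $C$ to $\QQ F+\QQ H$ has square $2m(H.C)/e-2hm^2/e^2$. By the Hodge Index Theorem,
\begin{equation}\label{eq:hodge}
H.C\geq\frac{hm}{e}+\frac{e\,C^2}{2m},
\end{equation}
with equality only if $C\in\QQ F+\QQ H$.

\begin{lemm}\label{lem:pol}
Let $F$ be a fibre class, and let $H$ be non-negative on all fibre components, with $H^2=2h$ and $H.F=e\geq3$. Assume one of the following:
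\begin{enumerate}
\item[(a)] $h>e^2$;
\item[(b)] $h\geq e^2-1$ and $H$ is positive on all sections;
\item[(c)] $h\geq2$ and $F.\NS(X)=e\ZZ$.
\end{enumerate}
Then $H$ is a quasi-polarization which contracts only fibre components.
\end{lemm}

\begin{proof}
By \eqref{eq:hodge}, $H$ is positive on each horizontal curve with $hm^2>e^2$. In all three cases it is therefore positive on every horizontal curve, and so it is nef.

An isotropic class $C$ of positive degree is either a multiple of $F$ or has $m>0$ and $H.C\geq hm/e$. This exceeds $2$ in cases (a) and (b). In case (c), $H.C\leq2$ would force $h=2$, $m=e$ and $C=H-\frac2eF$, which is not integral. Finally, $H^2>8$ in cases (a) and (b), and $H$ is primitive in case (c). Now apply Criterion~\ref{crit}.
\end{proof}

\subsection{Supersingular lattices}\label{ss:ss}
If $\rho(X)>20$, then $p>0$, $\rho(X)=22$, and $\NS(X)$ has discriminant group $(\ZZ/p)^{2\sigma_0}$ with $\sigma_0\geq1$ \cite{Art}. Conversely, there is a unique even lattice of signature $(1,21)$ with discriminant group $(\ZZ/p)^2$, and it is the N\'eron--Severi lattice of a K3 surface in characteristic $p$ \cite{RuS}.

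\begin{lemm}\label{lem:ss}
Let $\rho(X)=22$ and $L\subset\NS(X)$ with $p\nmid\det L$. Then $\rank L\leq22-2\sigma_0$. If $\rank L=20$, then $\det L$ is a non-square mod $p$.
\end{lemm}

\begin{proof}
Over $\ZZ_p$, the lattice $L$ splits off and its complement carries the discriminant group. This gives the inequality. If $\rank L=20$, the complement is $M(p)$ with $M$ unimodular of rank $2$. There is no even unimodular lattice of signature $(1,21)$, so the discriminant form is anisotropic. Thus $-\det M$ is a non-square, and the claim follows from $\det\NS(X)=-p^2$.
\end{proof}

\section{Proof of Theorem \ref{thm} (i)}\label{s:i}

As in \cite{RSq}, let $\Gamma$ be the extended $d$-Fano graph, i.e.\ the intersection graph of the rational curves of degree $0,\dots,d$. Then $\#\Gamma=r_0+S_d$. Bounding $h$ through a hyperbolic subgraph is the method of \cite{Deg,RS24}; our task is to find the worst subgraph.

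Consider the diagram $T_{2,3,7}$, consisting of a chain of $(-2)$-curves $C_1,\dots,C_9$ and a curve $C_{10}$ attached to $C_7$. Its Weyl vector
\begin{align*}
P={}&30C_1+61C_2+93C_3+126C_4+160C_5\\
&+195C_6+231C_7+153C_8+76C_9+115C_{10}
\end{align*}
satisfies $P.C_i=1$ for all $i$, so $P^2=1240$. If $\Gamma$ contains this diagram, then $H.P\leq1240d$, and the Hodge Index Theorem gives $h\leq620d^2$.

Now let $h>620d^2$. For $C\neq C'\in\Gamma$, the same theorem gives $C^2\leq0$ and $(C+C')^2\leq0$, so $C.C'\leq2$. Suppose that $\Gamma$ is not an ADE configuration. Then it contains a curve of square $0$ or an extended Dynkin diagram, and hence a full fibre $F$ of a genus one fibration. Let $w$ be the sum of the multiplicities in this fibre, so that $e=H.F\leq wd$.

Assume that some $C\in\Gamma$ has $m=C.F>0$. By \eqref{eq:hodge},
\[
h\leq\frac wm\Big(\frac wm+1\Big)d^2,
\]
so $w/m>24$. A fibre has at most $21$ components. Therefore $F$ has type $\tilde E_8$ or $\tilde D_n$ with $14\leq n\leq20$. In particular $w\leq38$ and $m=1$, so $C$ is a section. In both cases $C$ and suitable components of $F$ form a diagram $T_{2,3,7}$, a contradiction. Hence $\Gamma$ consists of fibre components. An ADE configuration has at most $21$ curves, which gives the second statement.

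For optimality, take an elliptic K3 surface with a section and a fibre of type $\II^*$. These form a diagram $T_{2,3,7}$. The class $H=dP$ is nef, with $h=620d^2$ and $H.F=30d$. It is a quasi-polarization by \eqref{eq:hodge} and Criterion~\ref{crit}. The ten curves $C_i$ have degree $d$ and span a hyperbolic lattice, so neither alternative in (i) holds.

For $p=7$, apply this to $y^2=x^3-3x+2t^7$, whose singular fibres are $\II^*,\IK_7,\IK_7$. Here $H$ contracts the twelve non-identity components of the $\IK_7$ fibres, so $r_0+S_d\geq22$. \qed

\section{Proof of Theorem \ref{thm} (ii)}\label{s:ii}

Suppose first that $\Gamma$ is an ADE configuration. Then $\#\Gamma\leq\rho(X)-1$, and the determinant of $\Gamma$ is a product of primes $\leq19$, up to the sign $(-1)^{\#\Gamma}$. Lemma~\ref{lem:ss} now shows that $\#\Gamma\leq m_p\leq N_p(d,r_0)$.

For fibrations we need the following lemma. The extremal case $\mu=20$ is classified in \cite{Ito}. To an additive fibre of type $\II,\III,\IV,\IK_n^*,\IV^*,\III^*,\II^*$ we attach the number $\epsilon=2,3,4,6,8,9,10$, respectively.

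\begin{lemm}\label{lem:large}
If a genus one fibration on $X$ has $\mu\geq19$, then $5\leq p\leq19$ and one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha=1$, $\beta\geq2$ and $p\leq11$. If $p=11$, the additive fibre has type $\II$.
\item[(b)] $\alpha=2$ and $\beta=1$. If $p\geq11$, then $\epsilon_1+\epsilon_2=24-p$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:euler}, the conductor has degree $\nu=2\alpha+\beta\in\{4,5\}$. The Euler number also gives
\[
24=\deg j+\textstyle\sum\epsilon_i .
\]
Since $\alpha\leq2$, the map $j$ is not constant. If it were separable, Szpiro's inequality $24\leq6(\nu-2)$ would hold \cite{PS}. Hence $p>0$ divides $\deg j$. It follows that $\alpha\geq1$ and $p\leq19$. If $\alpha=1$, then $p$ divides $24-\epsilon\in\{22,21,20,18,16,15,14\}$, which gives (a).

Let $\alpha=2$. If $\beta=0$, the $2$-torsion of the Jacobian is trivialized by a tame connected \'etale cover of $\mathbb G_m$, which is again $\mathbb G_m$. The Legendre parameter is then a morphism $\mathbb G_m\to\PP^1\setminus\{0,1,\infty\}$, so it is constant, a contradiction. Thus $\beta=1$. Finally $\deg j\leq20$, so $\deg j=p$ if $p\geq11$.
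\end{proof}

By (i), we may now assume that $\Gamma$ consists of fibre components. Every fibre has a component of positive degree, so $r_0\leq\mu$. In particular $r_0\geq19$ implies $m_p=21$, by Lemma~\ref{lem:large}. So there is nothing to prove if $\#\Gamma\leq21$. For $n=\#\Gamma\in\{22,23,24\}$ we have to show that $r_0\leq b_n$.

Call a fibre \emph{complete} if all its components lie in $\Gamma$, and let $s$ be the number of complete fibres. Then
\begin{equation}\label{eq:count}
n\leq\mu+s\qquad\text{and}\qquad n\leq24-\alpha .
\end{equation}
Since $H.F\geq3$, a complete reduced fibre contributes at least $\kappa=\lceil3/d\rceil$ curves to $S_d$. A complete non-reduced fibre is additive and contributes at least one.

\subsection{The case $\mu\leq18$}
Write $n=24-i$. By \eqref{eq:count}, $\alpha\leq i$ and $s\geq6-i$. Hence $S_d\geq i+\kappa(6-2i)$, that is,
\[
r_0\leq18-(\kappa-1)(6-2i).
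\]
These are the entries in the first row of \eqref{eq:table}, and the other rows are at least as large.

If $n=24$, then $\alpha=0$, so we are always in this case by Lemma~\ref{lem:large}. If moreover $d=1$, then $S_1=s\,(H.F)$ with $s\geq6$ and $H.F\geq3$. Thus $S_1\in\{18,21,24\}$ and $r_0\in\{0,3,6\}$. This accounts for the exception in the definition of $N_p(1,r)$.

\subsection{Case (a) of Lemma \ref{lem:large}}
Here $n\leq23$. If $n=23$, then $s\geq3$, so $S_d\geq1+2\kappa$ and $r_0\leq22-2\kappa$. If $n=22$, then $s\geq2$ and $r_0\leq21-\kappa$. This gives the row $p=5,7$.

For $p=11$ all fibres are reduced, so $n=22$ implies $r_0\leq22-2\kappa$. Moreover $n=23$ requires the fibre of type $\II$ to be complete, hence $d\geq3$. This gives the row $p=11$.

\subsection{Case (b) of Lemma \ref{lem:large}}
Here $n=22$ and all three singular fibres are complete. Thus $r_0\leq20-\kappa$, which suffices for $p=5,7$.

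For $p=11$ the pair $\{\epsilon_1,\epsilon_2\}$ is $\{3,10\}$ or $\{4,9\}$, and for $p=13$ it is $\{2,9\}$ or $\{3,8\}$. So two singular fibres are reduced and $r_0\leq21-2\kappa$. This suffices unless $p=13$ and $d=1$. That case does not occur, because a fibre of type $\II$ or $\III$ cannot contain three lines.

For $p=17,19$ all fibres are reduced, and $r_0\leq22-3\kappa\leq b_{22}$. This completes the proof of (ii). \qed

\section{Twists and deformations}\label{s:def}

Let $\Lambda$ be the K3 lattice. We write $U=\ZZ E+\ZZ F$ with $E^2=F^2=0$ and $E.F=1$. The first part of the next lemma is known, cf.\ \cite[\S3]{Jang}. The second is the lattice form of a Tate--Shafarevich twist, cf.\ \cite[Ch.~11]{Huy}.

\begin{lemm}\label{lem:twist}
Let $L\subset\Lambda$ be primitive of signature $(1,19)$. If $p>0$, assume that $\det L$ is a non-zero square mod $p$.
\begin{enumerate}
\item[(a)] $L$ is the N\'eron--Severi lattice of a K3 surface in characteristic $p$.
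\item[(b)] Let $L=U\oplus W$, $t\in L^\perp$ and $D\in L$ with $e=D.F>0$ and $p\nmid e$. Then (a) also applies to the primitive closure $L'$ of $\ZZ F+W+\ZZ(D+t)$. The orthogonal complement of $F$ in $L'$ is $\ZZ F\oplus W$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) There is a K3 surface over a number field with geometric N\'eron--Severi lattice $L$ \cite{SI}. It has potentially good reduction at primes $p\geq5$ \cite[Cor.~0.5]{Mat}. By Lemma~\ref{lem:ss}, the reduction has Picard number $20$. The cokernel of specialization is then a finite $p$-group \cite[Prop.~3.6]{MP}, and it is trivial because $p\nmid\det L$.

(b) The last statement holds because $\ZZ F\oplus W$ is primitive in $\Lambda$. Hence $L'$ has signature $(1,19)$ and $\det L'=m^2\det L$, where $F.L'=m\ZZ$. Since $m$ divides $e$, part (a) applies.
\end{proof}

As in \cite[\S\S5, 6]{RSq}, we reach smaller root lattices by deforming a surface with large root lattice.

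\begin{lemm}\label{lem:def}
Let $(X,H)$ be quasi-polarized, with a semistable genus one fibration $|F|$ such that $H$ contracts only fibre components. Let $R\subset\NS(X)$ be spanned by all but one of the components of each fibre. Assume that $p\nmid\det R$, and that either $\mu=17$, or $\mu=18$ and $p\nmid H.F$.

Let $B\subset R$ be a linearly independent set of roots. Then $X$ deforms, together with $H$, $F$ and $B$, to a quasi-polarized surface on which $|F|$ is semistable with root lattice $\ZZ B$ and $H$ contracts only fibre components.
\end{lemm}

\begin{proof}
The deformation space of $X$ over $k$ is smooth of dimension $20$, and the locus where a given line bundle extends is cut out by one equation \cite{Del}. We work on the locus of the primitive class on the ray of $H$. This is a complete local ring of the Deligne--Mumford stack of K3 surfaces with a big and nef line bundle \cite[\S2]{Mau}. Let $Z(B)$ and $Z(R)$ be the closed subsets of its spectrum where $F$ and $B$, resp.\ $F$ and $R$, extend.

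We claim that $\dim Z(R)\leq18-\mu$. A K3 surface with $\rho\leq20$ depends on at most $20-\rho$ moduli \cite[\S4]{LM}, and one with $\rho=22$ on at most $\sigma_0-1$ moduli \cite{Art,Ogus}. On $Z(R)$ we have $\rho\geq\mu+2$. If $\rho=22$, apply Lemma~\ref{lem:ss} to $R$ when $\mu=17$, and to $R+\ZZ F+\ZZ H$ when $\mu=18$. This gives $\sigma_0-1\leq18-\mu$, and the claim follows.

Let $X'$ be the geometric generic fibre over a component $Z$ of $Z(B)$. Then $\dim Z\geq18-\#B$ and $\NS(X')\subset\NS(X)$. The class $H$ remains nef, so it is a quasi-polarization by Criterion~\ref{crit}. The roots orthogonal to $H$ remain orthogonal to $F$. The fibration extends since $h^1(F)=0$, and semistability is an open condition.

It remains to exclude that a root $\delta\in R\setminus\ZZ B$ extends over $Z$. As $R$ is a sum of lattices $A_n$, every linearly independent set of roots is part of a basis. Hence $\ZZ B$ is primitive in $R$, and $B\cup\{\delta\}$ is completed to a basis by $\mu-\#B-1$ vectors. If $\delta$ extended, we would get $\dim Z(R)\geq19-\mu$, contrary to the claim.
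\end{proof}

\begin{lemm}\label{lem:six}
Let $Y$ be the elliptic modular surface of level $4$, whose singular fibres are $6\,\IK_4$. Let $D$ lie in its trivial lattice $U\oplus A_3^6$, and assume that $e=D.F>0$ is odd and squarefree with $p\nmid e$. For every $h$, there is a K3 surface in characteristic $p$ with a genus one fibration of type $6\,\IK_4$ and a class of square $2h$ having the same degrees on the fibre components as $D$.
\end{lemm}

\begin{proof}
The surface $Y$ exists in every characteristic $\neq2$. Over $\CC$ it has $\det\NS(Y)=-16$, and for $p\equiv3\bmod4$ it has $\rho=22$ \cite{Shioda}. Let $K$ be the orthogonal complement of $U\oplus A_3^6$, taken in $\NS(Y)$ if $p\equiv3\bmod4$ and in $H^2(Y_\CC,\ZZ)$ otherwise.

The lattice $K$ has rank $2$ and is non-degenerate modulo each prime $\ell\mid e$. So it represents every residue mod $\ell$, and there is $t\in K$ with $(D+t)^2/2\equiv h\bmod e$. If $p\equiv3\bmod4$, then $D+t$ is a class on $Y$. Otherwise it is a class on the twist from Lemma~\ref{lem:twist}, where we choose the fibre components as on $Y$ (see \S\ref{ss:fib}). Adding a multiple of $F$ adjusts its square to $2h$.
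\end{proof}

\section{Proof of Theorem \ref{thm} (iv), (v)}\label{s:iv}

\subsection{Two lattices of rank 17}\label{ss:17}
For $n=1,5$ we define a root lattice $R_n$ and an even overlattice $\bar R_n$. The discriminant group of $\bar R_n$ will be cyclic of order $2n$, with a generator $\gamma$ such that $\gamma^2\equiv-\frac1{2n}\bmod2$. Recall that the shortest vectors in the class $a\in\{0,\dots,l-1\}$ of $A_{l-1}^\vee/A_{l-1}$ have square $-a(l-a)/l$.

Let $R_1=A_{17}$, and obtain $\bar R_1$ by adjoining the class $6$. The dual $\bar R_1^\vee$ consists of the classes divisible by $3$, and we take $\gamma=3$, of square $-5/2$. The only non-zero vectors of square $\geq-2$ in $\bar R_1^\vee$ are the roots of $R_1$.

Let $R_5=A_9\oplus A_4^2$, and obtain $\bar R_5$ by adjoining $(2,2,2)$. The dual consists of the classes $(a,b,c)$ with $5\mid a+2b+2c$, and we take $\gamma=(1,2,0)$, of square $-21/10$. Apart from the roots of $R_5$, the non-zero vectors of square $\geq-2$ in $\bar R_5^\vee$ lie in the classes $\pm(0,1,4)$ and have square $-8/5$. Comparing squares mod $2$ shows that they lie in $\pm4\gamma+\bar R_5$. We use this lattice only for $p=7$.

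Suppose that a genus one fibration has $W\supset\bar R_n$ and root lattice $R_n$. Its Jacobian has a torsion section of order $3$, resp.\ $5$, which excludes fibres of type $\II$. So the fibration is semistable.

Gluing $\bar R_n$ to $\ZZ g$ with $g^2=2n$ gives an even unimodular lattice of signature $(1,17)$. Thus $U\oplus\bar R_n$ embeds primitively into $\Lambda$ with orthogonal complement $U'\oplus\ZZ g$. Here $U'$ is a hyperbolic plane, with standard basis $u_1,u_2$.

\subsection{Reduction to $r=17$}\label{ss:red}
It suffices to find a quasi-polarized surface of degree $2h$ with such a fibration, where $H.F=d$, $H\perp R_n$ and only fibre components are contracted. Indeed, apply Lemma~\ref{lem:def} to $r$ simple roots of $R_n$. The deformed fibration has $24-r$ singular fibres by \eqref{eq:euler}. The degrees of their components are multiples of $d$, so each singular fibre has one component of degree $d$ and the others are contracted. Hence $r_0=r$ and $r_d\geq24-r$.

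\subsection{The case $p\nmid d$}
Take $n=1$. Let $c>0$ be divisible by $d$, and also by $p$ if $p>0$. Put $v=2u_1-2cu_2+g$, so that $v^2=2-8c$. Let $W$ be the primitive closure of $\bar R_1\oplus\ZZ v$ in $\Lambda$. Projecting to $\bar R_1^\vee$ shows that $W$ has root lattice $R_1$.

The orthogonal complement $T$ of $L=U\oplus W$ has the basis $t_1=g-u_2$, $t_2=u_1+cu_2$, and
\[
(xt_1+yt_2)^2=2(x^2-xy+cy^2).
\]
So $\det L=1-4c$, and the primitive vector $t=t_1+(1-h)t_2$ has $t^2/2\equiv h\bmod d$. Lemma~\ref{lem:twist} with $D=dE$ gives a surface $X$ and a class $H\in dE+t+\ZZ F$ with $H^2=2h$, $H.F=d$ and $H\perp R_1$.

Let $C\in\NS(X)$ and $m=C.F$. The projection $mt/d$ of $C$ to $T\otimes\QQ$ lies in $T^\vee$. Since $\det T$ is prime to $d$, we get $d\mid m$. By \S\ref{ss:fib} and Lemma~\ref{lem:pol}(c), the pair $(X,H)$ is as required in \S\ref{ss:red}, for every $h\geq2$.

\subsection{The case $p\mid d$}
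Here we use a section of suitable height, as in \cite{RSq}. Put $n=5$ if $p=7$, and $n=1$ otherwise. Choose $h'\in\{1,\dots,d\}$ with $h'\equiv h\bmod d$.

\begin{claim}\label{claim}
There is a K3 surface in characteristic $p$ with $\NS=U\oplus W$, where $W\supset\bar R_n$ has root lattice $R_n$ and contains a vector $v\perp R_n$ with $v^2/2\equiv h'\bmod d^2$.
\end{claim}

\begin{proof}
Suppose first that $nh'$ is a square in $\QQ_p$. Write $h'=p^{2i}h''$ with $p\nmid h''$, and choose $c\geq2$ with $c\equiv-h''\bmod d^2$. Put
\[
W=\bar R_n\oplus\ZZ(u_1-cu_2),\qquad v=p^i(u_1-cu_2).
\]
Then $\det(U\oplus W)=-4nc$ is a non-zero square mod $p$, so Lemma~\ref{lem:twist}(a) applies.

Now suppose that $nh'$ is not a square in $\QQ_p$. Let $\OO$ be a maximal order in the quaternion algebra ramified at $p$ and $\infty$; see \cite{Voi} for the standard facts used below. With the form $\langle z,z\rangle=-2\Nrd(z)$, it is an even lattice with discriminant group $(\ZZ/p)^2$. We choose $\OO$ and $x\in\OO$ with $\Nrd(x)=n$ as follows.
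\begin{itemize}
\item If $p\neq7$, the mass $(p-1)/24$ differs from $1/4$, so there is a supersingular elliptic curve with $j\neq1728$. Let $\OO$ be its endomorphism ring and $x=1$. There is no unit of order $4$, so no root of $\OO$ is orthogonal to $x$.
\item If $p=7$, let $\OO=\ZZ[\pi]\oplus\iota\ZZ[\pi]$, where $\pi=(1+\sqrt{-7})/2$, $\iota^2=-1$ and $\iota\pi=\bar\pi\iota$. Let $x=1+\iota\pi^2$. The roots of $\OO$ are $\pm1,\pm\iota$, and their products with $x$ are $\pm2,\pm3$.
\end{itemize}

Let $K=x^\perp\subset\OO$. Since $\ZZ x$ and $\bar R_n$ have the same discriminant form, we may replace one by the other in the overlattice $\OO\supset\ZZ x\oplus K$. This gives the even lattice
\[
W=\bigcup_{a\in\ZZ}\Big\{y+z:\ y\in a\gamma+\bar R_n,\ z\in K^\vee,\ \tfrac a{2n}x+z\in\OO\Big\}
\]
with discriminant group $(\ZZ/p)^2$. By \S\ref{ss:ss}, $U\oplus W$ is a N\'eron--Severi lattice in characteristic $p$.

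Let $y+z$ be a root of $W$ outside $R_n$. By \S\ref{ss:17}, either $y=0$, or $n=5$, $y^2=-8/5$ and we can take $a=\pm4$. In the first case $z$ is a root of $K$. In the second, $\frac a{10}x+z$ is a root of $\OO$ whose product with $x$ is $\pm4$. Both are excluded by our choices, so $W$ has root lattice $R_n$.

By the Chinese Remainder Theorem, it remains to represent $2h'$ by $K\otimes\ZZ_\ell$ for each prime $\ell\mid d$. For $\ell\neq p$ we have $\OO\otimes\ZZ_\ell\cong M_2(\ZZ_\ell)$. Multiplying on both sides by elements of $\mathrm{SL}_2(\ZZ_\ell)$, we make $x$ diagonal. The antidiagonal matrices then form a hyperbolic plane in $K\otimes\ZZ_\ell$, which represents $2h'$. For $\ell=p$, the non-square $h'/n\in\ZZ_p$ has a square root $z$ of trace zero in $\OO\otimes\ZZ_p$. Then $xz\perp x$ and $-2\Nrd(xz)=2h'$.
\end{proof}

On the surface from Claim~\ref{claim}, take $H\in dE+v+\ZZ F$ with $H^2=2h$. Let $C$ be a section, and let $u\in W$ be the image of $dC-H\in F^\perp$. Then $u\equiv-v\bmod dW$. We have $u\neq0$ because $d^2\nmid v^2/2$. Moreover $u$ is not a root, because $u.R_n\subset d\ZZ$ and all roots lie in $R_n$. Therefore $u^2\leq-4$ and
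\[
2d\,(H.C)=2h-2d^2-u^2>0\qquad\text{for }h\geq d^2-1 .
\]
Lemma~\ref{lem:pol}(b) and \S\ref{ss:red} complete the proof of (iv). \qed

\subsection{Proof of Theorem \ref{thm} (v)}
The first statement follows from Lemma~\ref{lem:six} with $D=dE$ and Lemma~\ref{lem:pol}(a).

For the second, take a prime $\ell\neq p$ with $\ell\equiv-1\bmod19!$. By quadratic reciprocity, all primes $\leq19$ are squares mod $\ell$, while $-1$ is not. Let $\ell^2\mid d$, and let $h>620d^2$ be divisible by $\ell$ but not by $\ell^2$.

Suppose that $r_0=18$ and $r_d\geq6$. By (i), these curves are all $24$ components of the singular fibres of a semistable fibration. By Lemma~\ref{lem:large} there are at least six singular fibres. So each contains exactly one of the curves of degree $d$, and $H.F=d$.

The contracted curves span a lattice $R$ whose determinant is a non-zero square mod $\ell$. Its orthogonal complement in $H^2(X,\ZZ_\ell(1))\cong\Lambda\otimes\ZZ_\ell$ is unimodular of rank $4$ and contains $F$ as a primitive vector. It thus has the form $(U\otimes\ZZ_\ell)\oplus K$ with $F\in U$ as before. Here $\det K$ is a square, so $K$ is anisotropic mod $\ell$.

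Write $H=dE+bF+t$ with $t\in K$. Then $t^2=2h-2db$ has $\ell$-adic valuation $1$, whereas all non-zero values of $K$ have even valuation. This is a contradiction. \qed

\section{Proof of Theorem \ref{thm} (iii)}\label{s:iii}

In view of (ii), it suffices to construct surfaces with the prescribed $r_0$ and at least the required number of curves.

\subsection{ADE configurations}\label{ss:ade}
Let $19\leq r\leq m_p$. We construct surfaces of arbitrarily large degree with $r_0=r$ and $m_p-r$ lines. This settles all cases with $r\geq19$ and $N_p(d,r)=m_p$.

If $m_p=19$, take the surface $Y$ of Lemma~\ref{lem:six} with zero section $O$. Then $H=n(2F+O)$ with $n\geq3$ contracts $19$ curves.

If $m_p\geq20$, we need a primitive root sublattice $R$ of rank $m_p$ in the lattice of \S\ref{ss:ss}. Root sublattices of these ranks were studied in \cite{Shi,SZ}; we give direct examples.

For $p\leq19$, let $R=A_{p-1}\oplus R'$, where $R'=D_{22-p}$ for $p=7,11,19$ (with $D_3=A_3$), and
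\[
R'=E_8^2\oplus A_1,\quad E_8\oplus A_1,\quad A_4\oplus A_1\qquad\text{for }p=5,\ 13,\ 17 .
\]
The discriminant group of $R'$ is cyclic of order $l\in\{2,4,10\}$, with a generator of square $-p/l\bmod2$. Gluing $R$ to $\langle pl\rangle$ along this group gives the required lattice.

For $p>19$, let $\ell\leq19$ be the least prime which is a non-square mod $p$. Choose $R$ as follows, so that $\det R$ is a non-square.
\[
\begin{array}{c|c|c||c|c|c}
\ell&R&\det R&\ell&R&\det R\\ \hline
2&E_8^2\oplus A_3\oplus A_1&8&11&E_8\oplus A_{10}\oplus A_2&33\\
3&E_8^2\oplus A_2\oplus A_1^2&12&13&E_8\oplus A_{12}&13\\
5&E_8^2\oplus A_4&5&17&A_{16}\oplus A_4&85\\
7&A_{20}&21&19&A_{18}\oplus A_2&57
\end{array}
\]
We need an even lattice of signature $(1,1)$ whose discriminant form is the sum of $-q_R$ and the form of the lattice in \S\ref{ss:ss}. We apply \cite[Thm.~1.10.1]{Nik}. The signature condition is automatic, and all lengths are at most $2$. Length $2$ occurs at $p$, where the condition is that $\det R$ be a non-square. Otherwise it occurs only at $2$, where a summand $A_1$ makes the condition void. So the lattice exists, and we glue it to $R$.

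In either case choose $P\perp R$ with $P^2>0$; after a sign change and reflections, $P$ is nef. No root sublattice has rank above $m_p$ (see the start of Section~\ref{s:ii}), and $R$ is primitive. So the curves orthogonal to $P$ form a basis of $R$. Select $m_p-r\leq2$ of them, in summands of determinant prime to $p$.

The image of $\NS\to R^\vee$ contains $pR^\vee+R$. Hence some class $D$ has degree $1$ on the selected curves and degree $0$ on the rest of the basis. Since the walls of the positive cone are locally finite, $D+n_0P$ is nef for some $n_0$. By Criterion~\ref{crit}, $H=D+nP$ is as required for all $n\geq n_0+3$.

\subsection{Some elliptic surfaces}
The remaining examples come from the following elliptic K3 surfaces with section. Quadratic base changes of the Hesse pencil, ramified at $0$, $1$ or $2$ singular fibres, give
\[
Y_1:\ 8\,\IK_3,\qquad Y_2:\ \IK_6+6\,\IK_3,\qquad Y_3:\ 2\,\IK_6+4\,\IK_3 .
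\]
Next consider $y^2+3axy+by=x^3$, of discriminant $27b^3(a^3-b)$. A general quadratic polynomial $a(t)$ and $b=a^3-t^4$ give
\[
Y_4:\ \IK_4+\IK_2+6\,\IK_3 .
\]
The choice $a=t(4-3t)$ and $b=a^3-(4-3t)^2=-(4-3t)^2(t-1)^2(3t^2+2t+1)$ gives
\[
Y_5:\ \IV^*+\IK_6+\IK_4+2\,\IK_3 .
\]
The other surfaces are given by $y^2=f$, where $V_p$ and $V_p'$ are defined in characteristic $p$.
\[
\begin{array}{c|l|l}
&f&\text{singular fibres}\\ \hline
Y_6&x^3-3t^3(t^2+6t-3)x+12t^5(t^2+3)&2\,\III^*+2\,\IK_3\\
Y_7&x^3+t^4(t-1)^4&3\,\IV^*\\
Y_8&x^3+t^3(t-1)^3x&2\,\III^*+\IK_0^*\\
V_5&x(x^2+2x+t^5)&\III^*+\IK_{10}+\IK_5\\
V_7&x^3-3x+2t^7&\II^*+2\,\IK_7\\
V_{11}&x^3-3x+2t^{11}&\II+2\,\IK_{11}\\
V'_{11}&x^3-3t^{11}x+2t^{22}&\III^*+\IV+\IK_{11}\\
V'_{13}&x^3-3t^{13}x+2t^{26}&\III+\IV^*+\IK_{13}\\
V'_{17}&x^3-3t^{17}x+2t^{34}&\III+\IV+\IK_{17}\\
V'_{19}&x^3-3t^{19}x+2t^{19}&\II+\III+\IK_{19}
\end{array}
\]
The fibre types follow from Tate's algorithm. For $Y_6$, the discriminant is $t^9(t^2-6t-3)^3$ up to a unit of $\ZZ[1/6]$. The surfaces $Y_i$ have the stated fibres for all $p\neq2,3$.

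\subsection{Polarizations}
On such a surface put $E=O+F$. Fix $e\geq3$. For each reducible fibre choose a vector $w$ in the lattice spanned by its non-identity components $\Theta_i$, and put
\[
D=eE+\textstyle\sum w,\qquad q(w)=-w^2/2 .
\]
Write $w=\sum a_i\omega_i$ in the dual basis, so that $\omega_i.\Theta_j=\delta_{ij}$. Then $D$ has degree $a_i$ on $\Theta_i$. On the identity component it has degree $e-\sum n_ia_i$, where $n_i$ is the multiplicity of $\Theta_i$. If these degrees are non-negative, Lemma~\ref{lem:pol}(a) gives a quasi-polarization in $D+\ZZ F$, contracting only fibre components, for every
\begin{equation}\label{eq:res}
h>e^2\quad\text{with}\quad h\equiv-\textstyle\sum q(w)\bmod e .
\end{equation}

On a reduced fibre with $n$ cyclically numbered components, we use the following vectors of $A_{n-1}$:
\begin{align*}
s_a&=\omega_a+\omega_{n-a}&&(1\leq a\leq n/2),&q&=a,\\
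\tau&=2\omega_1+\omega_{n-2}&&(n\geq5),&q&=3,\\
\tau'&=\omega_1+2\omega_{(n-1)/2}&&(n\geq5\text{ odd}),&q&=(n+3)/2 .
\end{align*}
On a non-reduced fibre, let $\Theta_0,\Theta_1,\dots$ be the chain from the identity component to the branch vertex. In this chain $\Theta_i$ has multiplicity $i+1$, and $\omega_i$ lies in the root lattice with $q(\omega_i)=i(i+1)/2$.

On $\III^*$ we also use the second simple component $\Theta_6$ and the double component $\Theta_7$ on the short arm. As $\omega_6^2=-3/2$ and $\omega_7^2=-7/2$, both $\omega_6+\omega_7$ and $2\omega_7$ lie in $E_7$, and $q(2\omega_7)=7$.

\subsection{The case $d\geq3$}
For $r_0\leq18$, parts (iv) and (v) applied to cubics give $S_d\geq r_3\geq24-r_0$ for all $h>9$.

For larger $r_0$, take $e=3$ and all $w=0$. Then $V_5,V_7,V_{11}$ give $(r_0,S_d)=(20,3)$, and $V'_{13},V'_{17},V'_{19}$ give $(19,3)$. Taking $w=\tau$ on one multiplicative fibre of $V_p$ gives $(19,4)$. The other cases were covered in \S\ref{ss:ade}.

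\subsection{The case $d=2$}
\subsubsection*{The range $r_0\leq12$}
Write $12-r_0=2i+\varepsilon$ with $\varepsilon\in\{0,1\}$. On the surface $Y$ with six fibres $\IK_4$, take $e=3$, with $w=s_1$ on $\varepsilon$ fibres and $w=s_2$ on the others. The components have degrees $(1,1,0,1)$, resp.\ $(1,0,2,0)$. Lemmas~\ref{lem:six} and~\ref{lem:pol} realize these degrees for every $h>9$.

Now apply Lemma~\ref{lem:def}. On $i$ of the fibres with $w=s_2$, keep only the orthogonal roots $\Theta_2$ and $\Theta_1+\Theta_2+\Theta_3$, both of degree $2$. On the other fibres keep $\Theta_1,\Theta_2,\Theta_3$. Each of the $i$ fibres splits into two fibres $\IK_2$, each consisting of a line and a conic. We obtain $12+2i+\varepsilon=24-r_0$ lines and conics, and $r_0$ contracted curves.

\subsubsection*{The range $13\leq r_0\leq18$}
Take $e=4$. On $\IV^*$ and $\IK_0^*$ take $w=2\omega_1$, which gives one conic. On $\IK_3$, the vectors $2s_1$, $s_1$ and $0$ contribute $2$, $3$ and $0$ curves to $S_2$, and contract $1$, $0$ and $2$ curves.

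On $Y_5$, choose $w\in\{2s_1,s_2\}$ on $\IK_4$ and $w\in\{2s_1,s_3\}$ on $\IK_6$. Each choice gives two conics. The values of $q$ are $\{4,2\}$ and $\{4,3\}$, so all residues occur in \eqref{eq:res}. Varying $w$ on the fibres $\IK_3$, we get $(r_0,S_2)=(14,9)$ and $(13,10)$.

On $\III^*$, each of $2\omega_1,\omega_3,2\omega_7$ gives one line or conic and contracts the other components. The values of $q$ are $4,6,7$, so two such fibres yield all residues mod $4$. Thus $Y_6$ gives $(16,6)$, $(15,7)$ and $(17,4)$, and $Y_8$ gives $(18,3)$, for all $h>16$.

\subsubsection*{Small characteristics}
Take $e=3$. On $\IK_n$ with $n\in\{5,7,10,11\}$, the vectors $s_1$ and $s_2$ give three lines. The vectors $\tau$ and $\tau'$ (for $n=10$: $\tau$ and $s_5$) give a line and a conic. In each pair the two values of $q$ differ mod $3$. So two such fibres can contribute $4$, $5$ or $6$ curves, with any residue in \eqref{eq:res}. On $\III^*$ and $\II^*$, the vectors $\omega_2$ and $\omega_1$ give one line and two lines.

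Hence, for all $h>9$, the surfaces $V_5$ and $V_7$ give $S_2=23-r_0$ for $15\leq r_0\leq18$, and $V_{11}$ gives $(17,5)$ and $(18,4)$. Finally, the vectors $(\omega_2,\tau,0)$ on $V_5$ and $V_7$ give $(19,3)$, and $(s_1,\omega_2,\tau)$ on $V'_{13}$ gives $(17,5)$, for infinitely many $h$.

\subsection{The case $d=1$}
Take $e=3$, with $w=s_1$ on the reduced reducible fibres and $w=\omega_2$ on the non-reduced ones. This initial choice can be modified on single fibres:
\begin{itemize}
\item[(A)] $w=0$ on $\IK_n$ with $n\geq3$ changes $(r_0,S_1)$ by $(2,-3)$;
\item[(B)] $w=s_3$ on $\IK_6$ changes it by $(1,-2)$;
\item[(C)] $w=\omega_1$ on a non-reduced fibre changes it by $(-1,1)$.
\end{itemize}
By \eqref{eq:res}, each of the following pairs $(r_0,S_1)$ occurs for infinitely many $h$.
\[
\begin{array}{c|c|l}
&\text{initial}&\text{modified}\\ \hline
Y_1&(0,24)&\mathrm A:(2,21)\\
Y_4&(1,22)&\\
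Y_2&(3,21)&\mathrm B:(4,19),\quad\mathrm A:(5,18)\\
Y_3&(6,18)&\mathrm B:(7,16),\quad\mathrm A:(8,15)\\
Y_5&(10,13)&\mathrm C:(9,14),\quad\mathrm{AC}:(11,11),\quad\mathrm A:(12,10)\\
Y_6&(14,8)&\mathrm C:(13,9)\\
Y_7&(18,3)&\mathrm C:(17,4),\quad\mathrm{CC}:(16,5),\quad\mathrm{CCC}:(15,6)\\ \hline
V_5,V_7&(16,7)&\mathrm C:(15,8),\quad\mathrm{AC}:(17,5),\quad\mathrm A:(18,4)\\
V_{11}&(16,6)&\\
V'_{11}&(15,7)&
\end{array}
\]

It remains to realize $S_1=23-r_0$ for $p=5,7$ and $11\leq r_0\leq14$. On both multiplicative fibres of $V_p$ take $w=s_1+s_2$. For $e\in\{4,5\}$, each of them then contains $e$ lines. On the additive fibre, the choices $(e,w)=(4,\omega_3)$, $(4,\omega_2)$ and $(5,\omega_3)$ lead to $S_1=9$, $10$ and $12$. For $S_1=11$, take $(5,\omega_4)$ if $p=7$ and $(4,\omega_6+\omega_7)$ if $p=5$. In each case all $23$ components are lines or are contracted.

Together with \S\ref{ss:ade}, this completes the proof of Theorem~\ref{thm}. \qed

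\end{document}
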